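\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cory}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{eg}{Example}
\numberwithin{equation}{section}

\newcommand\la{\lambda}
\newcommand\bbz{\mathbb Z}
\newcommand\bbf{\mathbb F}
\newcommand\calf{\mathcal F}
\newcommand\calh{\mathcal H}
\newcommand\one{\mathbf 1}
\newcommand\col{\operatorname{col}}
\newcommand\ee{\mathrm e}
\newcommand\ff{\mathrm f}

\title{Decomposition numbers for sparse blocks\\of Ariki--Koike algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a combinatorial formula, valid in every characteristic, for the decomposition numbers in a family of blocks of Ariki--Koike algebras of unbounded weight. These numbers are all $0$ or $1$, which proves the conjecture of Fayers and Putignano on blocks of weight $3$. The family is defined by a condition on the moving vector, and we show that this condition cannot be weakened.
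\end{abstract}

\tableofcontents

\section{Introduction}

Few decomposition matrices of symmetric groups and their Hecke algebras are known in positive characteristic, and much of the progress has come from studying blocks of small weight. In type $A$, Richards \cite{rich} found a formula for weight $2$, and Fayers \cite{fwt3} proved that the decomposition numbers in weight $3$ are at most $1$ when the characteristic is not $2$ or $3$.

The Hecke algebras of types $A$ and $B$ are the Ariki--Koike algebras of levels $1$ and $2$. Fayers \cite{fweight} defined the weight of a block in any level, and the blocks of weight at most $2$ are understood through his work and that of Lyle and Ruff \cite{fweight,fwt2,lr}. Fayers and Putignano \cite{fp} proved that a weight $3$ block of type $B$ has no decomposition number greater than $1$. They conjectured the same in higher levels, noting that the case of tree blocks is due to Lyle and Ruff. Our first result proves their conjecture.

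\begin{thm}\label{wt3}
Suppose $e,\ell\geqslant2$, and $q$ is a primitive $e$th root of unity in a field $\bbf$. Let $\calh_n$ be the Ariki--Koike algebra over $\bbf$ with parameters $q,q^{s_0},\dots,q^{s_{\ell-1}}$, where $s_0,\dots,s_{\ell-1}\in\bbz$. Then in any block of $\calh_n$ of weight at most $3$, every decomposition number is $0$ or $1$ and is independent of the characteristic of $\bbf$.
\end{thm}

We obtain this from a theorem which places no bound on the weight. Li and Qi \cite{lq} attach to each block a \emph{moving vector} $m=(m_a)_{a\in\bbz/\ell\bbz}$, consisting of non-negative integers whose sum is the weight. We call $m$ (and the block) \emph{sparse} if every $a$ with $m_a\geqslant2$ satisfies
\begin{equation}\label{sparse}
m_{a-1}+m_{a+1}\leqslant1\quad\text{if }\ell\geqslant3,\qquad\qquad m_{a+1}\leqslant1\quad\text{if }\ell=2.
\end{equation}
Every vector with sum at most $3$ is sparse, so Theorem \ref{wt3} is a special case of our main theorem.

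\begin{thm}\label{main}
Suppose $\ell\geqslant2$, and $m$ is an $\ell$-tuple of non-negative integers.
\begin{enumerate}
\item If $m$ is sparse, then in any block of $\calh_n$ with moving vector $m$, every decomposition number is $0$ or $1$ and is independent of the characteristic of $\bbf$.
\item If $m$ is not sparse and $e$ is sufficiently large, then (for any $\bbf$ and $q$) one can choose $n,s_0,\dots,s_{\ell-1}$ so that $\calh_n$ has a block with moving vector $m$ and a decomposition number greater than $1$.
\end{enumerate}
\end{thm}

In fact Theorem \ref{formula} gives the whole decomposition matrix of a sparse block. Theorem \ref{main} goes beyond \cite{fp} already in type $B$, where sparseness means $\min\{m_0,m_1\}\leqslant1$. The blocks with $\min\{m_0,m_1\}=0$ are the core blocks \cite{lqt}, whose decomposition numbers were found by Lyle \cite{lyle}. The non-core blocks treated in \cite{fwt2} and \cite{fp} have moving vectors $(1,1)$ and $(2,1)$, up to order, and we treat $(k,1)$ for every $k$.

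We prove part (1) by induction on the weight, and we do not use the main theorem of \cite{fp}. The comparison of neighbouring blocks through their exceptional multipartitions goes back to Scopes \cite{scopes} and is also the method of \cite{fwt3,fp}; like Fayers and Putignano, we resort to the Jantzen--Schaper formula for the last cases. Our form of the abacus comes from Uglov's level--rank duality \cite{uglov}. Our formula combines cup diagrams, which govern level $2$ core blocks \cite{bs,lyle}, with the vertices and chambers of a hyperplane arrangement, which play a similar role for the hypertoric algebras of Braden, Licata, Proudfoot and Webster \cite{blpw}.

\section{Background}

Here we set up our notation and state the known results that we use.

\subsection{Basic notation}

For $a,b\in\bbz$ we write $[a,b]=\{a,a+1,\dots,b\}$. If $S\subseteq\bbz$, then $\one_S$ is its indicator function, with $\one_x=\one_{\{x\}}$. If $S$ is finite, $\Sigma S$ is the sum of its elements.

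We keep the notation of Theorem \ref{wt3}. Since $\calh_n$ depends only on the multiset of residues of the $s_a$ modulo $e$, we assume $s_0\leqslant\dots\leqslant s_{\ell-1}\leqslant s_0+e$. (If $q$ is not a root of unity, then by the isomorphism of \cite{bk1} the decomposition numbers are those for a large value of $e$ in the same characteristic. So Theorem \ref{wt3} holds in that case too.)

\subsection{Ariki--Koike algebras}

There is a Specht module $S_\la$ for each multipartition $\la=(\la^{(0)},\dots,\la^{(\ell-1)})$ of $n$. Let $\calf$ be the $\mathbb Q$-vector space with the multipartitions as a basis. The \emph{column} of a simple module $D$ is
\[
\col(D)=\sum_\la[S_\la:D]\,\la\in\calf,
\]
and we write $K$ for the span of all the columns.

To construct the Specht modules one puts the components in some order. This order also determines the dominance order, in which a multipartition increases when a node is moved to an earlier component or to an earlier row of the same component.

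\begin{propn}\label{triang}
The set of columns does not depend on the order of the components. For each order, the simple modules can be labelled $D_\mu$ by distinct multipartitions so that $[S_\mu:D_\mu]=1$, and $[S_\la:D_\mu]=0$ unless $\la\trianglerighteq\mu$.
\end{propn}

The second statement is from \cite{djm}. The first holds because, for every order, $S_\la$ is a specialisation of the same simple module for the generic algebra; see \cite[Section 2.7]{fp}. The next result is an immediate consequence of unitriangularity.

\begin{cory}\label{upset}
Suppose $u=\sum_\mu c_\mu\col(D_\mu)$. Then each minimal element of the support of $u$ is a label $\mu$ with $c_\mu\neq0$. If $u$ is supported on an upward-closed set, then so is $\col(D_\mu)$ whenever $c_\mu\neq0$.
\end{cory}

\subsection{The abacus}

Given $\la$, set $\beta_a=\{\la^{(a)}_r+s_a-r\mid r\geqslant1\}$ for $0\leqslant a<\ell$, and extend to all $a\in\bbz$ by $\beta_{a+\ell}=\beta_a+e$. We picture a bead in \emph{row} $a$ of \emph{runner} $x$ whenever $x\in\beta_a$, and write $R_x=\{a\mid x\in\beta_a\}$.

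The set $R_x$ contains all large integers and is bounded below. The \emph{colour} of runner $x$ is the integer $t(x)$ for which $R_x\setminus\bbz_{\geqslant t(x)}$ and $\bbz_{\geqslant t(x)}\setminus R_x$ have the same size. Then $t(x+e)=t(x)+\ell$, so the set $X_a$ of runners of colour $a$ is finite. Define
\[
n_a(x)=|R_x\cap\bbz_{<a}|-\max\{0,a-t(x)\},\qquad m_a=\sum_{x\in\bbz}n_a(x).
\]
For fixed $x$, the numbers $n_a(x)$ are the lengths of the diagonals of the partition encoded by $R_x$, with main diagonal $a=t(x)$. We have $n_{a+\ell}(x+e)=n_a(x)$, so $m_{a+\ell}=m_a$, and
\begin{equation}\label{beta}
\one_{\beta_a}=\one_{\{x\mid t(x)\leqslant a\}}+n_{a+1}-n_a.
\end{equation}
Up to indexing, $m$ is the moving vector of \cite{lq}. Its entries add up to the weight of $\la$ \cite{lq,lqt}.

The residue of the node in row $r$ and column $c$ of $\la^{(a)}$ is $c-r+s_a$ modulo $e$. Adding a node of residue $x+1$ moves a bead along its row from runner $x$ to runner $x+1$. Here and below, every change to the abacus is repeated periodically. The next lemma follows directly from the definitions.

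\begin{lemma}\label{move}
Moving a bead from runner $y$ to an adjacent runner $y'$ increases $t(y)$ by $1$ and decreases $t(y')$ by $1$. If $t(y)<t(y')$ beforehand, then $n_h(y)+n_h(y')$ increases by $1$ for each $h$ strictly between these two colours, and is unchanged for other $h$.
\end{lemma}

\subsection{Blocks and weight}

\begin{propn}\label{blocks}
Two multipartitions lie in the same block if and only if they have the same $t$ and the same $m$.
\end{propn}

\begin{proof}
By \cite[Theorem 2.11]{lm}, blocks are classified by the numbers of nodes of each residue. By Lemma \ref{move}, knowing these numbers is equivalent to knowing $t$ and $|\la|$. Given $t$, equation \eqref{beta} determines each $m_{a+1}-m_a$, and gives
\begin{equation}\label{size}
|\la^{(a)}|=\text{constant}+\sum_xx\bigl(n_{a+1}(x)-n_a(x)\bigr).
\end{equation}
Summing over $a$ yields $|\la|=\text{constant}+em_0$.
\end{proof}

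We identify a block $B$ with its set of multipartitions, and write $\calf_B$ for their span.

\subsection{Branching rules}

Let $\ee_i^{(r)}$ and $\ff_i^{(r)}$ be the operators on $\calf$ which respectively remove and add $r$ nodes of residue $i$ in all possible ways. We use the same symbols for the divided powers of the exact functors of $i$-restriction and $i$-induction. The following facts can be found in \cite{bk2}.

\begin{propn}\label{branch}
The map $\la\mapsto[S_\la]$ from $\calf$ to the rational Grothendieck group commutes with $\ee_i^{(r)}$ and $\ff_i^{(r)}$. Suppose $D$ is simple, and $\varepsilon,\varphi$ are maximal such that $\ee_i^{(\varepsilon)}D$ and $\ff_i^{(\varphi)}D$ are non-zero. Then these two modules are simple, and either of them (together with its exponent) determines $D$. Moreover, $\varphi-\varepsilon$ is the number of addable $i$-nodes minus the number of removable $i$-nodes of any multipartition in the block of $D$.
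\end{propn}

Comparing coefficients of each $\la$ gives
\begin{equation}\label{adj}
\ff_i^{(r)}\col(D')=\sum_D[\ee_i^{(r)}D:D']\col(D),
\end{equation}
and the same holds with $\ee$ and $\ff$ interchanged. In particular, these operators preserve $K$.

\subsection{Conjugation and the Jantzen--Schaper formula}\label{jssec}

We need two more tools when $\ell=2$. The first is that conjugation $\la\mapsto({\la^{(1)}}',{\la^{(0)}}')$ permutes the columns \cite[Section 2.7]{fp}. With $N=s_0+s_1-1$, conjugation replaces $t(x)$ with $2-t(N-x)$, and $n_a(x)$ with $n_{2-a}(N-x)$.

For the second, put component $0$ first. Say that $\sigma$ is \emph{linked} to $\nu$ if $\sigma\vartriangleleft\nu$, and $\sigma$ is obtained from $\nu$ by removing a rim hook and adding a rim hook whose hand node has the same residue. Recall that removing a rim hook of length $h$ with hand residue $z$ replaces some element $z'\equiv z\pmod e$ of $\beta_a$ with $z'-h$. The following is \cite[Theorem 4.6]{jm}, for the deformation chosen in \cite[Section 2.9]{fp}.

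\begin{thm}\label{js}
There are integers $j_{\nu\sigma}$ for $\sigma$ linked to $\nu$, equal to $\pm1$ when the two rim hooks lie in different components, with the following property. If $\nu\neq\mu$, then $[S_\nu:D_\mu]$ is at most $\sum_\sigma j_{\nu\sigma}[S_\sigma:D_\mu]$, and is non-zero if and only if this sum is non-zero.
\end{thm}

\section{Sparse blocks}

In this section we describe the multipartitions in a sparse block and state our formula. Until Section \ref{sharp}, $B$ denotes a sparse block.

\subsection{The multipartitions in a sparse block}

For $\la\in B$ define $P_a=\{x\mid n_a(x)\neq0\}$ and $H(x)=\{a\mid x\in P_a\}$.

\begin{lemma}\label{param}
This gives a bijection from $B$ to the set of sequences $(P_a)_{a\in\bbz}$ of subsets of $\bbz$ such that $|P_a|=m_a$, $P_{a+\ell}=P_a+e$, and each $H(x)$ is either empty or an interval containing $t(x)$.
\end{lemma}

\begin{proof}
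If the partition on runner $x$ is not a hook, then $n_a(x)\geqslant2$ and $n_{a\pm1}(x)\geqslant1$ for $a=t(x)$. This contradicts \eqref{sparse}; when $\ell=2$, use $n_{a-1}(x)=n_{a+1}(x+e)$. So every runner encodes a hook or the empty partition, which is the stated condition. Conversely, any such sequence defines a multipartition in $B$ by \eqref{beta} and Proposition \ref{blocks}.
\end{proof}

Explicitly, if $H(x)=[b,c]$ then $R_x$ is obtained from $\bbz_{\geqslant t(x)}$ by replacing $c$ with $b-1$.

\subsection{Diagrams}

Fix an $\ell$-periodic set of \emph{thick} colours, no two consecutive and each satisfying \eqref{sparse}, which includes every $a$ with $m_a\geqslant2$. One may take just the colours with $m_a\geqslant2$, but the extra freedom lets us keep the same thick colours when $m$ decreases. A colour $b$ is \emph{thin} if it is not thick and $m_b=1$.

Let $E$ be the real affine space of tuples $p=(p_b)$, indexed by the thin colours, with $p_{b+\ell}=p_b+e$. Each $\la\in B$ gives a point $p(\la)\in E$, by $P_b=\{p_b\}$.

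Suppose $a$ is thick. Let $M_a(p)$ be the list, in weakly increasing order, of the elements of $X_a$ and the coordinates $p_b$ for thin $b\in\{a-1,a+1\}$. We call the places $1,2,\dots$ in this list \emph{slots}. For $x\in X_a$ and thin $b=a\pm1$, the \emph{slots of $(b,x)$} are the two slots occupied by $p_b$ and $x$ when $p_b=x$. If $x$ is the $j$th smallest element of $X_a$, these are $j$ and $j+1$, except that they are $j+1$ and $j+2$ when $\ell=2$ and $b=a+1$.

A \emph{cup diagram} $c_a$ is a set of $m_a$ disjoint pairs of slots, called \emph{cups}, such that no two cups cross and no unpaired slot lies between the ends of a cup. A cup is \emph{short} if its ends are adjacent. A \emph{transversal} is a set consisting of one end of each cup. Given cup diagrams $c=(c_a)$ for the thick colours, with $c_{a+\ell}=c_a$, the \emph{walls} are the following hyperplanes in $E$:
\begin{itemize}
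\item $p_b=p_{b+1}$, where $b$ and $b+1$ are thin;
\item $p_b=x$, where $b$ is thin and $x\in X_b$;
\item $p_b=x$, where $b$ is thin, $a=b\pm1$ is thick, $x\in X_a$, and the slots of $(b,x)$ form a cup of $c_a$.
\end{itemize}
A \emph{diagram} for $B$ is a pair $C=(c,\Pi)$, where $\Pi$ is a bounded connected component of the complement of the walls. (If there are no thin colours then $\Pi=E$ is a point.) The \emph{inequalities of $\Pi$} record the side of each wall on which $\Pi$ lies.

Let $V(C)$ be the set of $\la\in B$ such that
\begin{enumerate}
\item $p(\la)$ lies in the closure of $\Pi$, and
\item for each thick $a$, the elements of $P_a$ are the entries of $M_a(p(\la))$ in some transversal of $c_a$.
\end{enumerate}
Set $\Phi(C)=\sum_{\la\in V(C)}\la$.

\begin{thm}\label{formula}
Over any field, $C\mapsto\Phi(C)$ is a bijection from the diagrams for $B$ to the columns of the decomposition matrix of $B$.
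\end{thm}

This implies Theorem \ref{main}(1). Since graded adjustment matrices have entries in $\bbz_{\geqslant0}[v,v^{-1}]$ \cite{bk2}, it also shows that the graded decomposition numbers for $B$ are independent of the characteristic, and that each is zero or a power of $v$.

\begin{eg}
Take $e=\ell=2$ and $s_0=s_1=0$, and let $B$ be the block containing $(\varnothing\,|\,2,1^3)$. This is the block with eight bipartitions considered at the end of \cite{fp}. We have $(m_0,m_1)=(1,2)$, $X_1=\{-2,1\}$ and $X_2=\varnothing$, so $M_1(p)$ consists of $-2,1,p_2-2,p_2$. The cups $\{1,4\},\{2,3\}$ give the region $-2<p_2<3$, and then $V(C)=B$. The cups $\{1,2\},\{3,4\}$ give the region $0<p_2<1$, and then
\[
\Phi(C)=(1^2\,|\,2,1)+(2\,|\,2,1)+(2,1\,|\,1^2)+(2,1\,|\,2).
\]
\end{eg}

\begin{lemma}\label{vertex}
Every choice of a vertex $p$ of the closure of $\Pi$ and a transversal of each $c_a$ gives an element of $V(C)$. Hence $\Phi(C)$ is non-zero and determines $C$.
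\end{lemma}

\begin{proof}
At a vertex, each thin coordinate is tied to a runner by a chain of wall equations $p_b=\dots=p_{b'}=x$, where $b,\dots,b'$ are consecutive thin colours. Either $t(x)=b'$, or $t(x)=b'\pm1$ is thick and both ends of some cup have entry $x$. In both cases $H(x)$ contains every colour from $b$ to $t(x)$. If $t(x)=b\pm1$ is thick then $b'=b$, so equal entries of a list $M_a(p)$ always form a cup, and therefore $|P_a|=m_a$. A thick colour in $H(x)$ either equals $t(x)$ or is adjacent to a thin colour in $H(x)$. So the conditions of Lemma \ref{param} hold.

The closure of $\Pi$ is therefore the convex hull of the points $p(\la)$ for $\la\in V(C)$. At any vertex, the set $P_a$ with least sum identifies the left ends of the cups of $c_a$, and these determine $c_a$.
\end{proof}

\section{The inductive step}\label{indsec}

Fix $x\in\bbz$ and put $J=\{x,x+1\}$. The sets $J+ke$ for $k\in\bbz$ are called \emph{windows}. Write $J=\{y,y'\}$, where $a=t(y)$ and $a'=t(y')$ satisfy $d=a'-a\geqslant0$, taking $y=x$ if $d=0$. One of $\ee_{x+1},\ff_{x+1}$ moves a bead from runner $y$ to runner $y'$. We call this operator $g$, and the other $g'$.

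\subsection{Exceptional multipartitions}

Say that $\la\in B$ is \emph{exceptional} if $R_{y'}\not\subseteq R_y$, and write $H=H(y)$ and $H'=H(y')$. Since $e\geqslant2$, condition \eqref{sparse} has the following consequence.
\begin{equation}\label{once}
\text{If $h$ is thick, then $|P_{h-1}\cap J|+|P_{h+1}\cap J|\leqslant1$.}
\end{equation}

\begin{lemma}\label{exc}
For any $\la\in B$ we have $|R_{y'}\setminus R_y|\leqslant1$. If $d=0$, then $\la$ is exceptional if and only if $H\neq H'$. If $d>0$, then $\la$ is exceptional if and only if $H$ and $H'$ are disjoint and cover $[a,a']$. If $d>0$ and they are not disjoint, then either $H=\{a\}$ and $\min H'=a$, or $H'=\{a'\}$ and $\max H=a'$.
\end{lemma}

\begin{proof}
We use the description of the runners after Lemma \ref{param}. If $h\in H\cap H'$ then $h$ is thick, so by \eqref{once} one of $H,H'$ is $\{h\}$, and $h$ is an end of the other. For $d>0$ this gives the two possibilities stated, and in each of them $R_{y'}\subseteq R_y$. For $d=0$ the two runners differ by moving one bead, unless $H=H'$.

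If $H\cap H'=\varnothing$, then $R_{y'}\setminus R_y$ is empty except in three mutually exclusive cases: $\min H'\leqslant a$, or $\max H\geqslant a'$, or $\min H'=\max H+1$. In each case it has one element.
\end{proof}

Applying $g'$ to an exceptional multipartition gives a multipartition in a block $A$; we set $A=\varnothing$ if there are no exceptional multipartitions. By Lemma \ref{move}, runners $y$ and $y'$ have colours $a-1$ and $a'+1$ in $A$. One copy of each of $a,\dots,a'$ is deleted from $H$ and $H'$, the colours less than $a$ go to runner $y$, and those greater than $a'$ go to runner $y'$. So $A$ is sparse and has smaller weight than $B$.

Every $\xi\in A$ has $R_{y'}\subseteq R_y$, since otherwise the terms of $g\xi$ would contradict Lemma \ref{exc}. So $g\xi$ is a sum of $d+2$ exceptional multipartitions, which we call the \emph{family} over $\xi$. The families partition the exceptional multipartitions.

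When $d>0$, let $\la^*$ be obtained from $\la$ by swapping the two runners in every window. This gives a bijection from $B$ to a block $B^*$ with the same moving vector, and it takes families to families. The operator $\theta=(g')^{(d)}$ maps $\calf_{B^*}$ to $\calf_B$. If $\la$ is unexceptional then $\theta\la^*=\la$. Otherwise $\theta\la^*$ is the sum of the other members of the family of $\la$.

Call a column $\col(D)$ of $B$ \emph{exceptional} if $g'D\neq0$.

\begin{lemma}\label{cols}\leavevmode
\begin{enumerate}
\item The operator $g$ maps the columns of $A$ bijectively to the exceptional columns of $B$, and these span $K\cap g\calf_A$.
\item If $d>0$, there is a bijection $u^*\mapsto u$ between the unexceptional columns of $B^*$ and of $B$ such that $\theta u^*-u$ is a non-negative combination of exceptional columns.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $(g')^2$ vanishes on $\calf_B$, a non-zero module $g'D$ is simple and determines $D$, by Proposition \ref{branch}. Now (1) follows from \eqref{adj} and the fact that $g'g$ acts on $\calf_A$ as the scalar $d+2$. If $g'D=0$, then $g^{(d)}D$ is simple, is killed by $g$, and determines $D$. The same holds with the roles of $B$ and $B^*$ reversed, so $D\mapsto g^{(d)}D$ gives a bijection between the unexceptional columns. Now (2) follows from \eqref{adj}.
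\end{proof}

\subsection{The families meeting $V(C)$}

Fix a diagram $C=(c,\Pi)$. In this subsection we assume that $A\neq\varnothing$, and that $a$ is not thick if $d=0$. By Lemma \ref{exc} and \eqref{once}, the colours in $[a,a']$ are all thin, except that the \emph{ends} $a$ and $a'$ may be thick. The slots of $(a+1,y)$ or $(a'-1,y')$ are called the slots of the corresponding thick end.

Given an exceptional $\la$, list the unique elements of $P_h\cap J$ as $h$ runs from $t(x)$ to $t(x+1)$, and put $x$ before them and $x+1$ after them. The resulting sequence
\[
x=u_0,\ u_1,\ \dots,\ u_{d+1},\ u_{d+2}=x+1
\]
jumps from $x$ to $x+1$ at one of its $d+2$ \emph{steps}, and is otherwise constant. Each family has one member jumping at each step.

Membership of $V(C)$ is decided by three kinds of \emph{comparison}: of $p_b$ with $p_{b+1}$, of $p_b$ with the elements of $X_b$, and of the entries of a list $M_h(p)$ with each other. Collapse each window to a single point, so that the members of a family become indistinguishable. Call the family \emph{active} if the conditions defining $V(C)$ hold after collapsing, with each $P_h$ regarded as a multiset. An inactive family is disjoint from $V(C)$.

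We say that $C$ has a \emph{loop} if there is an active family, $\ell=d=2$, both ends are thick, and the slots of one end are joined by cups to the slots of the other. (In this situation $c_a=c_{a'}$.)

\begin{lemma}\label{steps}
If $C$ has a loop, then each active family is contained in $V(C)$. Otherwise, the steps of each active family can be labelled \emph{rising} or \emph{falling}, so that a member lies in $V(C)$ if and only if it jumps at a rising step. The labels are as follows.
\begin{enumerate}
\item A step $(u_k,u_{k+1})$ not involving a thick end is rising if $\Pi$ has the inequality $u_k<u_{k+1}$, and falling otherwise.
\item If $u_k$ comes from a thick end whose slots form a cup, then both steps at $u_k$ are rising if $\Pi$ has the inequality $u_{k-1}<u_{k+1}$, and both are falling otherwise.
\item At any other thick end, one step is rising and the other is falling.
\end{enumerate}
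\end{lemma}

\begin{proof}
Collapsing affects only comparisons between different points of one window. Colours of $H\cup H'$ outside $[a,a']$ lie on the same runner as the nearer end, and by \eqref{once} that end is thin. So the only comparisons affected are those in (1), and the comparison of $u_{k-1}$ with $u_{k+1}$ at a thick end $u_k$. A transversal witnessing that the family is active contains exactly one slot of each thick end. In case (2) either slot can be used, and only the wall inequality remains to be checked.

In case (3), the lower slot requires $u_k=\min\{u_{k-1},u_{k+1}\}$, which permits a jump at the second step but not the first. The upper slot does the opposite. We must decide whether both slots can occur. If two transversals have the same collapsed entries, then their symmetric difference is a union of cups, and is also a union of pairs of slots of thick ends. So it can contain a pair which is not a cup only if $C$ has a loop. In that case the two cups of the loop are nested, and we may use either both lower slots or both upper slots. Between them these choices permit all four jumps.
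\end{proof}

When there is no loop, the number $f$ of falling steps is the same for all active families. If there are no active families we put $f=1$. Let $Z$ be the sum of all the members of all the active families.

\subsection{Exceptional diagrams}

The entries at the ends of a short cup $\{r,r+1\}$ of $c_h$ are distinct throughout $\Pi$. So each runner or coordinate appearing in $M_h(p)$ is either always \emph{left} of this cup (in a slot at most $r$) or always \emph{right} of it. Say that $C$ is \emph{exceptional} for $J$ if one of the following holds.
\begin{itemize}
\item[(E1)] $d>0$ or $a$ is thin, and the inequalities of $\Pi$ include a chain $x<p_b<\dots<p_{b'}<x+1$.
\item[(E2)] $d=0$, $a$ is thick, and some short cup of $c_a$ has $x$ on its left and $x+1$ on its right.
\end{itemize}

\begin{propn}\label{excdiag}
There is a bijection $C\mapsto\bar C$ from the exceptional diagrams for $B$ to the diagrams for $A$, with $\Phi(C)=g\Phi(\bar C)$.
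\end{propn}

\begin{proof}
First consider (E1). The chain runs through the thin colours in $[a,a']$, and the slots of each thick end form a cup. So for $\la\in V(C)$ each of $P_a,\dots,P_{a'}$ meets $J$ once, and $\la$ is exceptional. In particular $A\neq\varnothing$. To construct $\bar C$, delete the coordinates in the chain and the cups at the thick ends. If $a$ is thin, let runner $y$ (now of colour $a-1$) take the place of $p_a$ in any comparison with a remaining coordinate $p_{a-1}$, and in $M_{a-1}(p)$ if $a-1$ is thick. Treat $a'$ and $y'$ in the same way.

The remaining thin colours form finite runs, and the inequalities for different runs are independent. By \eqref{sparse}, a thick colour adjacent to a run keeps its runners and its cup diagram. So the inequalities for a run change only in that a value between $x$ and $x+1$ is replaced by $x$ or $x+1$ (up to translation), and no other value in that window occurs in them. Whether such a system has a non-empty bounded solution set depends only on the order of the values occurring. Hence $\bar C$ is a diagram, and every diagram for $A$ arises exactly once, by restoring the cups and the chain.

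Every step is rising, so $\Phi(C)=Z$. After collapsing, the conditions for the family over $\xi$ to be active are the conditions for $\xi\in V(\bar C)$. No comparison for $\xi$ involves both points of a window, so collapsing does not affect these. Hence $\Phi(C)=g\Phi(\bar C)$.

Now consider (E2), with cup $\{r,r+1\}$. This cup is unique: two such cups would require two coordinates between $x$ and $x+1$ in $M_a(p)$, whereas two such coordinates differ by $e$. To construct $\bar C$, delete this cup. For thin $b=a\pm1$, the block $A$ has a new runner of colour $b$ in $J$. We require $p_b$ to be less than this runner if it was left of the cup, and greater otherwise, and we retain the inequalities not involving $X_a$ and those for walls on the same side of $J$ as $p_b$.

Suppose $p_b$ is the last coordinate left of the cup. Then $p_b=x+1$ is a wall for $c$ and $p_b=x$ is not, and the walls $p_b=z$ with $z<x$ are the same for both cup diagrams. So the only change is that the upper bound $x+1$ is replaced by an element of $J$. An earlier coordinate in the list equals $p_b-e$, so is automatically less than $x$. Coordinates right of the cup behave symmetrically. Hence $\bar C$ is a diagram. Conversely, for any diagram for $A$, the sides of the new runners on which the coordinates lie determine where the cup must be inserted. So we have a bijection.

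Take $\la\in B$ with $p(\la)$ in the closure of $\Pi$. If no thin neighbour of $a$ has its coordinate in $J$, then slots $r,r+1$ contain $x,x+1$. Membership of $V(C)$ then forces $|P_a\cap J|=1$, so that $\la$ is exceptional, and either element of $J$ is allowed. If instead $p_b\in J$ for a thin neighbour $b$, then $\la$ is exceptional. Say $p_b$ is left of the cup. Then slots $r-1,r,r+1$ contain $x,p_b,x+1$, and $P_a\cap J$ is $\{p_b\}$ or $J$. The first possibility is realised by transversals omitting slot $r-1$, and the second by transversals containing it. For $\xi=g'\la$, the coordinate $p_b$ lies in slot $r-1$, and belongs to $P_a$ exactly in the second case. Finally, the inequalities hold for an exceptional $\la$ if and only if their replacements hold for $g'\la$. Hence $V(C)$ is the union of the families over $V(\bar C)$.
\end{proof}

\subsection{Swapping runners}

Suppose $d>0$. Swapping the runners in each window preserves the order on every $X_h$, so the walls for $c$ in $B$ correspond to the walls for $c$ in $B^*$. Let $\Pi^*$ be defined by the corresponding inequalities, and put $C^*=(c,\Pi^*)$.

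\begin{propn}\label{cross}
Suppose $d>0$ and $C$ is unexceptional. Then $\Phi(C)\notin g\calf_A$, the pair $C^*$ is an unexceptional diagram for $B^*$, and
\[
\theta\Phi(C^*)=
\begin{cases}
\Phi(C)+2Z&\text{if $C$ has a loop},\\
\Phi(C)+(f-1)Z&\text{otherwise}.
\end{cases}
\]
\end{propn}

\begin{proof}
If there is no loop then $f\geqslant1$, since (E1) fails, so $V(C)$ contains no whole family. If there is a loop then neither runner in $J$ gives a wall for the thin coordinate, so the multipartitions given by Lemma \ref{vertex} are unexceptional. In both cases $\Phi(C)\notin g\calf_A$.

Choose $p\in\Pi$ with no integer coordinate. The inequalities of $\Pi$ partially order the runners $x,x+1$ and the coordinates lying between them. Since (E1) fails, some linear extension puts $x+1$ before $x$. Repositioning these coordinates accordingly, within a small neighbourhood of the real interval from $x$ to $x+1$, gives a point of $\Pi^*$. Only the constant terms of the inequalities have changed, so $\Pi^*$ is bounded. A chain (E1) for $C^*$ would force $x+1<x$ on $\Pi$, so $C^*$ is unexceptional.

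Next suppose $\la$ is unexceptional. By Lemma \ref{exc}, a comparison can involve both points of $J$ only if $a$ is thick, $p_{a+1}=y'$ and $P_a\cap J$ is $\varnothing$ or $J$, or in the symmetric situation at $a'$. Then a transversal giving $P_a$ contains neither or both of the slots of $(a+1,y)$. So these slots do not form a cup, there is no wall, and exchanging their entries has no effect. Hence $\la\in V(C)$ if and only if $\la^*\in V(C^*)$.

Active families for $C$ correspond to active families for $C^*$. The sequence $(u_k)$ is read in the opposite direction in $B^*$, so the labels in Lemma \ref{steps} are interchanged. If there is no loop, $V(C^*)$ therefore contains $\la^*$ for exactly the $f$ members $\la$ of an active family lying outside $V(C)$. If there is a loop, it contains all four. The formula follows from the description of $\theta$.
\end{proof}

\begin{cory}\label{safe}
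In the situation of Proposition \ref{cross}, suppose $\Phi(C^*)$ is a column. Then $B$ has an unexceptional column $u=\Phi(C)+R$, where $R$ is a linear combination of exceptional columns and is supported on the active families. Moreover, $R=0$ in each of the following cases.
\begin{enumerate}
\item $C$ has no loop and $f=1$.
\item For some order of the components, there is an upward-closed subset of $B$ which contains $V(C)$ but contains no whole family.
\end{enumerate}
\end{cory}

\begin{proof}
The column $\Phi(C^*)$ is unexceptional by Proposition \ref{cross}. So $\theta\Phi(C^*)=u+Q$, where $Q$ is a non-negative combination of exceptional columns, necessarily supported on the active families. Hence $R$ is $2Z-Q$ or $(f-1)Z-Q$. The vector $gg'\theta\Phi(C^*)$ is a positive multiple of $Z$, so $Z\in K\cap g\calf_A$, and the first statement follows from Lemma \ref{cols}.

The coefficients of $R$ are constant on each family. In case (1) we have $R=-Q$. Each family has a member outside $V(C)$, and its coefficient in $u$ is non-negative, so $Q=0$. In case (2), Corollary \ref{upset} applied to $\Phi(C)=u-R$ shows that $R$ is supported on the given subset, so $R=0$.
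\end{proof}

\subsection{Reduction to three types of block}

We prove Theorem \ref{formula} by induction on the weight, keeping the thick colours fixed. Call a diagram $C$ \emph{good} if $\Phi(C)$ is a column. By induction, Lemma \ref{cols}(1) and Proposition \ref{excdiag}, a diagram which is exceptional for some $J$ is good, and every exceptional column comes from such a diagram.

\begin{lemma}\label{suff}
If all diagrams for all blocks with moving vector $m$ are good, then Theorem \ref{formula} holds for these blocks.
\end{lemma}

\begin{proof}
By Lemma \ref{vertex}, we need only show that each column $u=\col(D)$ has the form $\Phi(C)$. We use induction on $n$, the case $n=0$ being trivial. Choose $x$ with $\ee_{x+1}D\neq0$. We may assume $u$ is unexceptional, so that $g=\ee_{x+1}$ and $d>0$. Then $B^*$ is a block of $\calh_{n-d}$, so $u^*=\Phi(C^*)$ for an unexceptional diagram $C^*$. By Corollary \ref{safe}, the columns $u$ and $\Phi(C)$ differ by a combination of exceptional columns, so they are equal.
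\end{proof}

Call a swap $C\mapsto C^*$ \emph{safe} if $C$ is good whenever $C^*$ is good. To \emph{slide} a runner to the left is to swap it repeatedly with its left-hand neighbour, stopping if the diagram is exceptional for the next window; sliding to the right is similar. Runners keep their names as they move. It now suffices to pass from any diagram to a good one by safe swaps. We do this separately for the following types of block.
\begin{itemize}
\item[I.] There are no thin colours.
\item[II.] There are thin colours, and either $\ell\geqslant3$ or there are no thick colours.
\item[III.] $\ell=2$, and there are both thin and thick colours.
\end{itemize}

\section{Blocks of types I and II}

\subsection{Type I}

If $m=0$, then $B$ has one multipartition and one diagram, which is good by Proposition \ref{triang}. Otherwise choose a short cup. It joins two consecutive runners of some thick colour, and we slide the second of these to the left. Since thick colours are not consecutive, Lemma \ref{exc} shows that there are no exceptional multipartitions when $d>0$. So each swap is safe by Corollary \ref{safe}(1). When the two runners are adjacent, (E2) holds.

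\subsection{Type II}

Here each thick colour has at most one thin neighbour, so each runner gives a wall for at most one coordinate. Since $\Pi$ is bounded, it has an inequality $p_b<U$ with $U$ a runner, and we take $U$ as small as possible for this $b$. It also has a chain of inequalities $L<p_{b'}<\dots<p_b$ with $L$ a runner, since otherwise $p_b$ and all the coordinates forced below it could be decreased indefinitely. The translates of $U$ give only upper bounds, so $L\not\equiv U\pmod e$.

Slide $U$ to the left. If $U-1$ has the same colour as $U$, then (E1) or (E2) holds. Each swap decreases $U-L$, which remains positive because the region remains non-empty. So we reach an exceptional diagram, and it remains to check that the swap at $J=\{U-1,U\}$ is always safe.

By Corollary \ref{safe}(1) we may assume there is an active family and $f\geqslant2$. The inequality $p_b<U$ makes the last step rising, and the last two steps if $t(U)$ is thick. So Lemma \ref{steps} leaves two possibilities.

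Suppose first that some falling step joins two thin coordinates, so that $\Pi$ has an inequality $p_h>p_{h'}$ with $h'=h\pm1$. The set $\{\la\in B\mid p_h\geqslant p_{h'}\}$ contains $V(C)$, and omits the member of each family which jumps at this step. By \eqref{size} it is defined by a bound on the size of one component. So it is upward-closed when that component is put first or last, as appropriate, and Corollary \ref{safe}(2) applies.

Otherwise $t(U-1)$ is thick, and $\Pi$ has the inequality $p_h<U-1$, where $h$ is its thin neighbour. The set $\{\la\in B\mid p_h\leqslant U-1\}$ contains $V(C)$, and omits the member of each family which jumps at the first step. Since $\ell\geqslant3$, condition \eqref{sparse} gives $k$ with $h-\ell<k<h$ and $m_k=0$. By \eqref{size},
\[
|\la^{(k)}|+\dots+|\la^{(h-1)}|=\text{constant}+p_h,
\]
with superscripts read modulo $\ell$. So our set is upward-closed when these components are put last, and Corollary \ref{safe}(2) applies again.

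\section{Blocks of type III}

\subsection{The abacus for a block of type III}

Replacing $(s_0,s_1)$ with $(s_1,s_0+e)$ if necessary, we assume that the odd colours are thick. We write $p=p_2$, and denote a bipartition in $B$ by $(p;P_1)$. Let $z_1<z_2<\cdots$ be the elements of $X_1$, so that $M_1(p)$ consists of these together with $p-e$ and $p$. A short cup $\{r,r+1\}$ gives the walls $p=z_r+e$ and $p=z_{r-1}$, whenever these runners exist. The region $\Pi$ is an interval $L<p<U$.

Call a runner \emph{relevant} if its colour is $1$, $2$ or $3$. For any bipartition in $B$ the runner $p$ is relevant, because $H(p)$ contains $2$ but neither $0$ nor $4$. By Section \ref{jssec}, conjugation reflects diagrams, interchanging left and right and the colours $1$ and $3$, and it preserves goodness.

\begin{lemma}\label{easy}
A swap is safe if no window consists of two relevant runners and meets $[L,U]$. It is also safe if such a window consists of $L$ or $U$ and a runner strictly between them.
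\end{lemma}

\begin{proof}
If there is an active family, then $[a,a']$ contains exactly one even colour, which we may take to be $2$. Then $J$ is the only window consisting of two relevant runners, and it meets $[L,U]$. In the second situation the steps at the end corresponding to $L$ or $U$ are rising. The other runner does not give a wall, so it is a thick end as in Lemma \ref{steps}(3). So there is no loop and $f=1$. In both situations Corollary \ref{safe}(1) applies.
\end{proof}

\subsection{Linked bipartitions}

The swaps not covered by Lemma \ref{easy} that we shall need have $t(x)=3$ and $t(x+1)=1$. Put $w=x-e$. Then each family has the form
\[
\nu=(x;Y\cup\{w,x\}),\ \ (x;Y\cup\{w,x+1\}),\ \ (x+1;Y\cup\{w,x+1\}),\ \ (x+1;Y\cup\{w+1,x+1\})
\]
for some set $Y$. By \eqref{beta}, the changes in $\one_{\beta_0}$ and $\one_{\beta_1}$ on passing from $\nu$ to $\sigma=(p;P)$ are
\[
\Delta_0=\one_P-\one_Y-\one_x-\one_{p-e},\qquad\Delta_1=\one_Y+\one_w+\one_p-\one_P.
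\]
In particular, each other member of the family is obtained from $\nu$ by moving a node to an earlier row or component. So $\nu$ is the least dominant member.

\begin{lemma}\label{linked}
Suppose $\sigma=(p;P)\in B$ is linked to $\nu$. Then either $p<x$, or $p=x$ and $\Sigma P<\Sigma Y+w+x$. If $p=w$, then $P=Y\cup\{w-e,w\}$.
\end{lemma}

\begin{proof}
If $p=x$ then $\Delta_1=-\Delta_0$, so a rim hook moves from component $0$ to component $1$, and \eqref{size} gives the inequality. So suppose $p\neq x$. Then $x\notin P$ by Lemma \ref{param}, so $\Delta_0(x)=-1$.

If $\Delta_1=0$, then $\one_P=\one_Y+\one_w+\one_p$, so $p\neq w$. Also $\Delta_0=\one_p-\one_{p-e}+\one_w-\one_x$, so $\sigma\vartriangleleft\nu$ forces $p<x$.

Otherwise $\Delta_0=\one_{x-h}-\one_x$ and $\Delta_1=\one_z-\one_{z-h}$, for some $h>0$ and $z\equiv x\pmod e$. Adding these gives
\[
\one_p+\one_w+\one_{z-h}=\one_{p-e}+\one_{x-h}+\one_z.
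\]
So $z$ is $p$ or $w$. The only relevant runners congruent to $x$ are $w$ and $x$, so in either case $z=w$. Hence $p=x-h<x$, and the expression for $\Delta_0$ gives $P=Y\cup\{p-e,p\}$.
\end{proof}

\subsection{Proving Theorem \ref{formula} in $B$}

We divide the diagrams into three cases.

\paragraph{Case 1.} \emph{Either $t(U)\neq3$, or $t(L)\neq1$, or $U-L<e$.}

By conjugation we may assume that $t(U)\neq3$ or $U-e<L$. Slide $U$ to the left. The only translate of $U$ other than $U$ which can be relevant is $U+e$ (if $t(U)=1$) or $U-e$ (if $t(U)=3$), and the window containing it is disjoint from $[L,U]$. So each swap is safe by Lemma \ref{easy}, and our assumption persists. Eventually $U-1$ equals $L$ or has the same colour as $U$. If they have the same thick colour, then the cup giving the wall $p=U$ satisfies (E2). Otherwise $U-1=L$ and (E1) holds. So $C$ is good.

\medskip
In the remaining cases $L=z_j$ and $U=z_k+e$ with $k\geqslant j$, and $\{j+1,j+2\}$ and $\{k,k+1\}$ are cups. So $k\neq j$. The first of these cups also gives the wall $p=z_{j+1}+e$, and hence $U=z_{j+1}+e$.

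\paragraph{Case 2.} \emph{There is a short cup $\{h,h+1\}$ other than $\{j+1,j+2\}$.}

By conjugation we may assume $h<j$. The wall $p=z_h+e$ does not meet $\Pi$, so $z_h+e<L$. Slide $z_h$ to the right. By Lemma \ref{easy} the swaps are safe until either $z_h$ is adjacent to $z_{h+1}$, when (E2) holds, or $z_h+e=L-1$.

In the latter event take $x=z_h+e$. The lower endpoint of $\Pi^*$ has colour $3$, so $C^*$ is good by Case 1. Let $u=\Phi(C)+R$ be as in Corollary \ref{safe}, and suppose $R\neq0$. A minimal element of the support of $R$ is the least member $\nu$ of a family. By Corollary \ref{upset} it labels an exceptional column, so it is not the label of $u$. Every element of $V(C)$ has $p\geqslant x+1$. So Lemma \ref{linked} and the minimality of $\nu$ show that every $\sigma$ linked to $\nu$ has coefficient $0$ in $u$. By Theorem \ref{js} the same is true of $\nu$. Since $\nu\notin V(C)$, this contradicts the choice of $\nu$. So $C$ is good.

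\paragraph{Case 3.} \emph{The only short cup is $\{j+1,j+2\}$.}

The cups are now $\{j+2-r,j+1+r\}$ for $1\leqslant r\leqslant m_1$. If there is $h<j$ with $L<z_h+e<z_{j+1}$, take the least such $h$, and slide $z_h+e$ to the left until it has just passed $L$. It passes no other relevant runner, and $z_h<L$, so these swaps are safe by Lemma \ref{easy}. Repeating this, we may assume there is no such $h$.

Now slide $z_{j+1}$ to the left until it is adjacent to $z_j$, at which point (E2) holds. Lemma \ref{easy} covers every swap except the one where $z_{j+1}$ passes $x=z_j+e$, if this occurs. For that swap we have $w=z_j=L$, there is no relevant runner strictly between $w$ and $x$, and $z_{j-1}<w-e$ if $j>1$. If $m_1=1$ there are no exceptional bipartitions and the swap is safe, so assume $m_1\geqslant2$.

Then $C$ has a loop, and the active families are the $2^{m_1-2}$ families in which $Y$ consists of one entry from each of the outer $m_1-2$ cups. Suppose $C^*$ is good, and write $u=\Phi(C)+R$ with $R=2Z-Q$, as in the proof of Corollary \ref{safe}. The block $A$ has type I, so by induction every exceptional column is a sum of exactly $2^{m_1-2}$ families. The columns occurring in $Q$ are supported on the active families, so they all equal $Z$. Hence $R$ is a multiple of $Z$.

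Suppose $R\neq0$. Let $Y$ consist of the entries at the left ends of the outer cups, and let $\nu$ be the least member of the corresponding family. By \eqref{size}, $\nu$ is minimal in the support of $R$, so as before it is not the label of $u$. Suppose $\sigma=(p;P)$ is linked to $\nu$ and occurs in $u$. Then $\sigma\in V(C)$. If $p=x$, then $P$ contains two of $w,x,x+1$ and one entry from each outer cup, so $\Sigma P\geqslant\Sigma Y+w+x$, contrary to Lemma \ref{linked}. So $w\leqslant p<x$, which forces $p=w$ and
\[
\sigma=(w;Y\cup\{w-e,w\}).
\]
This bipartition does lie in $V(C)$, by Lemma \ref{vertex} applied to the left ends of all the cups. It has $\Delta_0=\one_w-\one_x$ and $\Delta_1=\one_w-\one_{w-e}$, so it is linked to $\nu$ by rim hooks in different components. The sum in Theorem \ref{js} therefore has a single term, equal to $\pm1$, and so $\nu$ has coefficient $1$ in $u$. But $\nu\in V(C)$, so its coefficient in $R$ is $0$, a contradiction. Hence the swap is safe and $C$ is good.

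\medskip
We have shown that every diagram is good. By Lemma \ref{suff} this proves Theorem \ref{formula}, and hence Theorems \ref{wt3} and \ref{main}(1).

\section{Blocks which are not sparse}\label{sharp}

It remains to prove Theorem \ref{main}(2). Decomposition numbers in positive characteristic are bounded below by those in characteristic $0$ \cite{bk2}, so we work in characteristic $0$ and use the $v$-deformed Fock space.

Fix an order of the components. This orders the addable and removable $i$-nodes from the bottom upwards, and hence orders the rows of the abacus; we say that a row \emph{precedes} another if its node is lower. When $\ff_i$ adds a node, the coefficient is $v^N$, where $N$ is the number of addable $i$-nodes minus the number of removable $i$-nodes in preceding rows. When $\ee_i$ removes a node, $N$ is the number of removable $i$-nodes minus the number of addable $i$-nodes in later rows. Suppose a vector is obtained by applying divided powers of these operators to a multipartition of weight $0$, and that one term has exponent $0$ while all the others have positive exponent. Then it is a canonical basis vector, and by Ariki's theorem \cite{ariki} it becomes a column on setting $v=1$.

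Any choice of colours for runners $1,\dots,e$ gives a multipartition of weight $0$ with $R_x=\bbz_{\geqslant t(x)}$, for suitable $s_0,\dots,s_{\ell-1}$. Write $F_r$ for the operator moving a bead from runner $r$ to runner $r+1$, and $E_r$ for the reverse. Our two constructions are modelled on Zelevinsky's example of a repeated composition factor for $\mathrm{GL}_4$ \cite{zel} and on the hexagonal $\mathfrak{sl}_3$-web \cite{kk}.

\subsection{The pattern $(1,2,1)$}

Give runners $1,\dots,4$ the colours $a-2,a-1,a+1,a+2$, and apply $F_2F_1F_3F_2$. By Lemma \ref{move}, this contributes $1,2,1$ to $m_{a-1},m_a,m_{a+1}$. The first move is in a row $r\in\{a-1,a\}$. Then $F_3$ acts in row $r$ or $a+1$, and $F_1$ in row $r$ or $a-2$. Each of these three moves has one choice with exponent $0$ and one with exponent $1$.

At the last move there is a removable node only if rows $a+1$ and $a-2$ were both used, and it lies in row $r$. The last exponent is at least $-1$. It equals $-1$ only if row $r$ precedes rows $a+1$ and $a-2$, in which case the total is positive. So every total is non-negative, and a total of $0$ requires all four exponents to be $0$. This determines the first three moves, and then the last move must use the first available row.

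The multipartition obtained by moving one bead in each of the four rows arises twice, once for each $r$. So we have a decomposition number equal to $2$.

\subsection{The pattern $(2,2)$}

Suppose $\ell\geqslant3$. Rename rows $a+1,a,a-1$ as $1,2,3$, and order the components so that these rows come in this order. We record a runner by its beads in these rows. Give runners $1,\dots,5$ the colours $a-1,a+1,a-1,a+2,a+2$, so that they read $(123,1,123,\varnothing,\varnothing)$. Applying $F_3F_2^{(2)}F_4^{(2)}F_3^{(2)}E_2F_1$ gives
\[
\sum_{\{b,c\}=\{2,3\}}\ \sum_{\pi\in\mathfrak S_3}v^{\,b-2+N(\pi)}\,(1c,\pi_1,\pi_2,\pi_3,1b),
\]
where $N(\pi)$ is the number of pairs $i<j$ with $\pi_i<\pi_j$. Now apply $E_4F_1$. By Lemma \ref{move}, the result has $m_a=m_{a+1}=2$ and all other entries of $m$ zero.

The exponent from $F_1$ is non-negative. The exponent from $E_4$ is also non-negative, except that it can be $-1$ when $\pi_3=3$, and then $N(\pi)\geqslant2$. So the total exponent is positive unless $b=2$ and $\pi=(3,2,1)$. In that case each of $F_1$ and $E_4$ has a single move, with exponent $0$. The multipartition $(1,23,1,23,1)$ arises from $\pi=(b,1,c)$ for each value of $b$, so again we have a decomposition number equal to $2$.

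\subsection{Proving Theorem \ref{main}(2)}

If $m$ is not sparse, then it is entrywise at least the moving vector in one of these constructions. (When $\ell=2$, the first construction gives $(2,2)$.) For each extra unit needed in $m_h$, take a new pair of adjacent runners with colours $h-1$ and $h+1$, which is possible when $e$ is large, and apply the operator moving a bead from the first to the second. This increases $m_h$ by $1$. It replaces each multipartition by two, with exponents $0$ and $1$, and distinct multipartitions give distinct results. So the final vector still has exactly one term of exponent $0$, and gives a column with an entry equal to $2$ in a block with moving vector $m$. This proves Theorem \ref{main}(2).

\end{document}
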